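# Peeling and colouring: a short proof for weighted disjoint paths in outerplanar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naves, Shepherd and Xia gave a 224-approximation for maximum weight edge-disjoint paths and all-or-nothing flow in capacitated outerplanar graphs. We give a short, self-contained proof of their theorem, with ratio 32 + ε. It consists of one induction, which peels paths off the graph, and one greedy colouring. It uses no planar duality, metric embedding or cut-condition routing theorem, and it does not assume the known result for trees.

## 1. Introduction

We are given an undirected graph $G$ with nonnegative integer edge capacities $u$. We are also given $m$ *requests*, where request $i$ is a pair $s_i,t_i$ of distinct vertices with weight $w_i\ge 0$.

In the *edge-disjoint paths* problem (EDP) we choose a maximum weight set of requests and a path for each, so that every edge $e$ lies on at most $u(e)$ of the paths. In the *all-or-nothing flow* problem (ANF), each chosen request may use a fractional unit flow instead of a path.

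Let $\mathrm{LP}$ be the maximum of $\sum_i w_ix_i$ over all $x\in[0,1]^m$ such that $s_i$–$t_i$ flows of values $x_i$ fit simultaneously within the capacities. Then
$$\mathrm{OPT}_{\rm EDP}\le \mathrm{OPT}_{\rm ANF}\le \mathrm{LP}.$$

**Theorem 1.** *For every fixed $\varepsilon>0$ there is a deterministic polynomial-time algorithm that, on outerplanar graphs, finds an EDP solution of weight at least $\mathrm{LP}/(32+\varepsilon)$. In particular, maximum weight EDP and ANF in capacitated outerplanar graphs both have a 33-approximation.*

### Previous work

On capacitated trees the problem is APX-hard (Garg, Vazirani and Yannakakis [5]). Chekuri, Mydlarz and Shepherd [3] gave a 4-approximation for trees and bounded the integrality gap by 4. A recent preprint of Harb [7] announces an improved gap for trees, which we do not use.

Naves, Shepherd and Xia [8] obtained the ratio 224 for outerplanar graphs. Theirs is the only earlier proof we know of. It has four steps.

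1. After a reduction to 2-connected graphs, planar duality turns minimal cuts into leaf-to-leaf paths of a tree.
2. A variant of Gupta's Steiner point removal [6] reweights that tree. Several inductive case analyses bound all leaf-to-leaf distances from above and below, with integer weights. The result is a spanning tree of $G$ that approximates all cuts within a factor 14.
3. A separate theorem, with its own reduction to blocks, shows that the cut condition suffices to route this spanning tree integrally in $G$.
4. The results of [3] are applied twice as black boxes.

Filtser, Krauthgamer and Trabelsi [4] gave a simpler proof of Gupta's theorem. It bears only on step 2, and does not address integrality.

### What is new

We replace steps 1–3 with a single lemma, Lemma 2. The capacity of a tree edge is defined as the number of paths that we remove from $G$ for it. The tree is therefore integral and routable by construction. Only one cut per tree edge needs an estimate, in one direction only, and that estimate is the single line (1) below.

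We replace step 4 with Lemma 3, a short greedy proof of the colouring theorem of [3]. The only outside facts we use are that linear programs can be solved in polynomial time and that outerplanar graphs have a non-crossing vertex order.

The cut approximation theorem of [8] also follows, with 8 in place of 14 (Corollary 4). This explains part of the improvement from $224=14\cdot4\cdot4$ to $32=8\cdot4$. The rest comes simply from comparing with the LP, so that the factor 4 is lost only once.

Two ideas are borrowed. The halving rule in Lemma 2 is the primal counterpart of the rule used in [6, 8]. Lemma 3 combines top-down processing, as in [3], with the online rule of Asinowski et al. [1, Section 6] for colouring points on a line.

## 2. Peeling

A *tree model* of a multigraph $G$ consists of a tree $T$ on $V(G)$ and, for each edge $f=ab$ of $T$, a *bundle* of $c(f)\ge0$ paths from $a$ to $b$ in $G$, such that:

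* **(M1)** all the paths in all the bundles are pairwise edge-disjoint;
* **(M2)** for each edge $f$ of $T$, at most $8c(f)$ edges of $G$ join the two components of $T-f$.

We call the set of edges counted in (M2) the *cut of $f$*.

**Lemma 2.** *Every loopless outerplanar multigraph has a tree model, and one can be found in polynomial time.*

A *diagram* is a loopless multigraph on an interval $[s,t]$ of integers, $s<t$, that has no two edges $ab$, $a'b'$ with $a<a'<b<b'$. Viewed as intervals, any two of its edges are nested or have disjoint interiors. An outerplanar multigraph with at least two vertices becomes a diagram when we number its vertices by first appearance along the outer face, one component at a time. This is the standard one-page drawing [2].

A *gap* is a point $v+\frac12$ between consecutive vertices. An edge *covers* the gaps between its ends, and the *load* of a gap is the number of edges covering it.

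The inclusion-maximal edge intervals, together with the unit intervals around gaps of load 0, tile $[s,t]$. The subgraphs induced on these tiles are the *pieces* of the diagram. Each edge lies in exactly one piece, and consecutive pieces share one vertex. A piece either contains an edge joining its two ends, or consists of two vertices and no edge.

If all loads are positive, then choosing one end-to-end edge from each piece gives an $s$–$t$ path. To *peel* is to delete the edges of this path. Peeling lowers every load by exactly 1.

**Claim.** *Let $G$ be a diagram on $[s,t]$ with a single piece, and let $g$ be any gap of minimum load $\lambda$. Then $G$ has a tree model in which $st$ is an edge of $T$, $c(st)=\lceil\lambda/2\rceil$, and the components of $T-st$ are the vertices to the left of $g$ and the vertices to the right of $g$.*

*Proof.* We use induction on the number of edges. If there are none, then $t=s+1$ and $\lambda=0$. Take the single tree edge $st$ with an empty bundle.

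Otherwise $st$ is an edge of $G$, so $\lambda\geq1$. Peel $p=\lceil\lambda/2\rceil$ times, which is possible because $p\le\lambda$. Let $G_1,\dots,G_k$ be the pieces of what remains, and let $G_j$ be the one containing $g$. In each $G_i$ choose a gap $g_i$ of minimum load $\lambda_i$. Since every load has dropped by $p$, we may take $g_j=g$, and
$$\lambda_i\ \ge\ \lambda-p\ =\ \lfloor\lambda/2\rfloor\qquad\text{for all } i.$$

Apply the induction hypothesis to each pair $(G_i,g_i)$. This gives a tree model $T_i$, with a tree edge $e_i$ joining the ends of $G_i$. The union $T'=T_1\cup\dots\cup T_k$ is a tree on $[s,t]$, and deleting $e_i$ splits $T'$ at the gap $g_i$. Put
$$T=T'-e_j+st .$$
Then $T$ is a tree, and deleting $st$ splits it at $g$. Give $st$ the $p$ peeled paths as its bundle, and let every other edge keep its bundle. Then (M1) holds. We check (M2) for the three kinds of tree edge.

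*The edge $st$.* Its cut has $\lambda\le 2c(st)$ edges.

*An edge $e_i$ with $i\ne j$.* One component of $T-e_i$ is the set of vertices between $g$ and $g_i$. So each edge in the cut of $e_i$ covers exactly one of these two gaps. Their loads in $G$ are $\lambda$ and $p+\lambda_i$, and the edge $st$ of $G$ covers both. As $\lambda_i\ge\lfloor\lambda/2\rfloor$, the size of the cut is at most
$$(\lambda-1)+(p-1)+\lambda_i\ \le\ 2\lambda_i+\lambda_i+\lambda_i\ \le\ 8\lceil\lambda_i/2\rceil\ =\ 8c(e_i).\tag{1}$$

*An edge $f$ of some $T_i$, with $f\ne e_i$.* Here $G_i$ has at least three vertices, so it contains an edge $e$ joining its ends. Let $X$ be the component of $T_i-f$ that does not contain $e_i$. It lies strictly between the ends of $G_i$, so it is also a component of $T-f$. Since edges do not cross, every edge of $G$ with an end in $X$ is strictly nested in $e$. As $e$ survived the peeling, such an edge was never maximal, so it was not peeled and belongs to $G_i$. Hence the cut of $f$ is the same in $G$ as in $G_i$, where (M2) holds by induction. ∎

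*Proof of Lemma 2.* A graph with one vertex is trivial. Otherwise write $G$ as a diagram, apply the Claim to each piece, and take the union of the models. For a tree edge $f$ from one piece, every other piece lies within a single component of $T-f$. So the cut of $f$ is unchanged.

Each recursive call on a piece with edges deletes at least one edge, and distributes the remaining edges among at most $|V(G)|$ further calls. The construction therefore takes polynomial time. ∎

## 3. Colouring

In a tree, a request *uses* the edges on the path between its two ends. The next lemma, with $4K$ colours, is due to Chekuri, Mydlarz and Shepherd [3].

**Lemma 3.** *Let $T$ be a tree with integer capacities $c\ge0$, and let $K\ge1$ be an integer. Consider a multiset of requests in which each edge $f$ is used at most $Kc(f)$ times. In polynomial time, the requests can be coloured with $4K-3$ colours so that each colour class uses each edge $f$ at most $c(f)$ times.*

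*Proof.* Root $T$ and number its vertices in depth-first preorder, so that the descendants of any vertex are consecutive. The *depth* of a request is the smallest depth of a vertex on its path.

Process the requests in order of nondecreasing depth. Maintain a list of the ends of the processed requests, sorted by vertex number. Ties are broken arbitrarily on insertion, and old entries are never reordered.

To process a request, insert its two ends into the list. Look at the $K-1$ entries on either side of each new entry, and give the request a colour that appears on none of them. At most $4(K-1)$ colours are excluded, so this is possible. Insertions never bring old entries closer together. Thus, at all times, *ends of distinct requests of the same colour are at least $K$ positions apart.*

Let $f$ join a vertex $v$ to its parent, and let $X$ consist of $v$ and its descendants. A request with exactly one end in $X$ has depth less than that of $v$. A request with both ends in $X$ does not.

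Consider the moment when exactly the requests of depth less than that of $v$ have been processed. The list then has one entry in $X$ for each request using $f$, and no other entry in $X$. These entries form a contiguous block of length at most $Kc(f)$. So at most $c(f)$ of them have any given colour. ∎

## 4. Proof of Theorem 1

No edge ever needs to carry more than $m$ units of flow. We may therefore replace each edge $e$ by $\min(u(e),m)$ parallel edges of capacity 1. Compute a tree model $(T,c)$ of this multigraph by Lemma 2. Let $x$ be an optimal solution of
$$\max\Big\{\sum_i w_ix_i\ :\ x\in[0,1]^m,\ \ \sum_{i\text{ uses }f}x_i\le 8c(f)\ \text{ for all } f\in E(T)\Big\}.$$
If request $i$ uses $f$ in $T$, then all of its flow in $G$ must cross the cut of $f$. By (M2), every vector that is feasible in the definition of $\mathrm{LP}$ is feasible here. Hence $\sum_i w_ix_i\ge\mathrm{LP}$.

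Put $N=\lceil 4m/\varepsilon\rceil$ and $K=8N+m$, and take $\lceil Nx_i\rceil$ copies of each request $i$. An edge $f$ with $c(f)=0$ is used by no copy. An edge with $c(f)\ge1$ is used by at most $8Nc(f)+m\le Kc(f)$ copies.

To keep copies of the same request in different colour classes, temporarily attach a new leaf to $s_i$ by an edge of capacity 1, for each $i$. Let the copies of request $i$ start at this leaf. The new edge is used at most $N\le K$ times.

Lemma 3 now splits the copies into fewer than $4K$ classes. Each class contains at most one copy of each request and uses each $f\in E(T)$ at most $c(f)$ times. The heaviest class $S$ has weight at least
$$\frac{N\sum_i w_ix_i}{4K}\ \ge\ \frac{\mathrm{LP}}{32+4m/N}\ \ge\ \frac{\mathrm{LP}}{32+\varepsilon}.$$

For each edge $f$ of $T$, assign distinct paths from the bundle of $f$ to the requests of $S$ that use $f$. The paths assigned to request $i$ concatenate to an $s_i$–$t_i$ walk in $G$. By (M1) these walks are edge-disjoint, and shortening them to paths gives the required EDP solution. It is also an ANF solution, and $\mathrm{LP}$ bounds both optima. All steps take polynomial time. ∎

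Letting $\varepsilon\to0$ shows that the integrality gap of the flow relaxation on outerplanar graphs is at most 32.

## 5. The single-tree cut approximator

The proof above does not need the cut approximation theorem of [8], but it yields that theorem with a better constant. Write $\delta_G(X)$ for the set of edges of $G$ with exactly one end in $X$.

**Corollary 4.** *Every connected outerplanar graph $G$ with positive integer capacities $u$ has a spanning tree $T\subseteq G$ with positive integer capacities $c$ such that*
$$\tfrac18\,u(\delta_G(X))\ \le\ c(\delta_T(X))\ \le\ u(\delta_G(X))\qquad\text{for all }X\subseteq V(G).$$

*Proof.* Replace each edge $e$ by $u(e)$ parallel edges, and take the tree model constructed in Section 2. Since $G$ is connected, (M2) forces $c(f)\ge1$ for every tree edge $f$. The construction gives a tree edge a nonempty bundle only when its ends are adjacent in $G$. Hence $T\subseteq G$.

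If $f\in\delta_T(X)$, then every path in the bundle of $f$ contains an edge of $\delta_G(X)$. So (M1) gives the upper bound.

For each edge $ab\in\delta_G(X)$, the $a$–$b$ path in $T$ contains some $f\in\delta_T(X)$, and $ab$ lies in the cut of that $f$. Summing (M2) over $f\in\delta_T(X)$ gives the lower bound. ∎
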